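# A SHORT PROOF OF THE HYDRODYNAMIC LIMIT FOR A MICROSCOPIC STEFAN MODEL

Claude

*Autonomous unpublished manuscript*

Landim and Valle proved that two exclusion processes separated by a random boundary converge, under diffusive scaling, to the solution of a two-phase Stefan problem. We give a short proof of their theorem, based on a conserved quantity, which uses no coupling and no auxiliary hydrodynamic limit.

**1. Introduction.** Consider a material on the real line which is solid to the left of a point $B(t)$ and liquid to its right. Heat diffuses with coefficient $a_{-1}\ge0$ in the solid and $a_1>0$ in the liquid, and the boundary moves as it absorbs or releases latent heat. The temperature $\rho$ solves the Cauchy–Stefan problem

$$
\begin{aligned}
&\partial_t\rho=a_{-1}\Delta\rho\ \text{ for }u<B(t),\qquad \partial_t\rho=a_1\Delta\rho\ \text{ for }u>B(t),\\
&\dot B(t)=a_{-1}\partial_u\rho(t,B(t)-)-a_1\partial_u\rho(t,B(t)+),\\
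&\rho(t,B(t))=0,\qquad B(0)=0,\qquad \rho(0,\cdot)=\rho_0 .
\end{aligned}\tag{1.1}
$$

Landim and Valle [12] derived (1.1) from a particle system, after Chayes and Swindle [5] had treated finite domains with $a_{-1}=0$. Stefan problems have been obtained from other dynamics by Funaki [9], Gravner and Quastel [10], Barnes [1], De Masi, Funaki, Presutti and Vares [6], and Blondel, Erignoux and Simon [2]. We know of no other proof of the theorem of [12].

The proof in [12] follows the process as seen from the boundary. Each step of the boundary then translates the whole configuration, and one must pass to the limit in the product of the boundary current and the empirical measure. This is done through a coupling, with second-class particles, to an absorbed exclusion process whose hydrodynamic limit is taken as known. Two variants of the coupling bound the density from below. Uniqueness and continuity of the weak solution are taken from the literature.

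We stay in the fixed frame and follow the *enthalpy*, which is the signed heat of a site, lowered by one if the site is solid. The proof rests on three observations.

(i) The enthalpy is conserved. Its current is a discrete gradient, except across the bond that separates the phases.

(ii) That bond is negligible. Particles next to it die at rate one, and a weighted count shows that few particles are available to die.

(iii) On profiles with a single boundary, the temperature and the boundary are *weakly continuous* functions of the enthalpy. The nonlinear term therefore passes to the limit without a replacement lemma.

The probabilistic estimates thus reduce to two applications of Dynkin's formula. One energy inequality then gives both uniqueness and the regularity needed for the equation of $B$. Only textbook results are quoted.

The enthalpy form of the Stefan problem is due to Kamenomostskaya [11] and Oleinik [13], and it has been used for particle systems before; see [2, 5, 9, 10]. Barnes [1] handles the nonlinearity of a one-phase problem by splitting integrals at the boundary, an idea close to (iii). The energy inequality is a weighted version of the classical $H^{-1}$ monotonicity estimate; see Brezis [3] and, for the uniqueness of distributional solutions, Brezis and Crandall [4].

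Throughout, $T>0$ is fixed but arbitrary, $\bar a=\max\{a_{-1},a_1\}$ and $\psi(u)=e^{-|u|}$. We write $f_t=f(t,\cdot)$, and $\langle f,G\rangle$ for the integral of $G$ against a function or measure $f$ on $\mathbb R$. The function $J\ge0$ is smooth, is supported in $(0,1)$ and has integral one. Constants $C$ may depend on $a_{\pm1}$, $T$ and the test function, but not on $N$.

**2. Main result.** A configuration consists of a boundary $b\in\mathbb Z$ and occupation variables $\eta\in\{0,1\}^{\mathbb Z}$. The type of the site $x$ is $\sigma(x)=-1$ if $x\le b$ and $\sigma(x)=1$ if $x>b$. On such configurations the generator of [12] reads

$$
\begin{aligned}
(\mathcal Gf)(b,\eta)={}&\sum_{x\ne b}a_{\sigma(x)}\{f(b,\eta^{x,x+1})-f(b,\eta)\}\\
&+f\big(b+\eta(b)-\eta(b+1),\hat\eta\big)-f(b,\eta).
\end{aligned}
$$

Here $\eta^{x,x+1}$ is $\eta$ with the values at $x$ and $x+1$ exchanged, and $\hat\eta$ is $\eta$ with the sites $b$ and $b+1$ emptied. Let $(b_t,\eta_t)$ be the process with generator $N^2\mathcal G$ and initial law $m^N$. Denote its law by $\mathbb P^N$ and expectation by $\mathbb E^N$, and set

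$$
\pi^N_t=\frac1N\sum_{x\in\mathbb Z}\sigma_t(x)\eta_t(x)\delta_{x/N},\qquad b^N_t=\frac{b_t}N .
$$

*The Cauchy–Stefan problem.* Let $A(r)=a_{-1}r$ for $r\le0$ and $A(r)=a_1r$ for $r>0$. Put

$$
\omega(r)=r-\mathbf 1\{r\le0\},\qquad \omega_0=\rho_0-\mathbf 1_{(-\infty,0)} .
$$

A *weak solution* of (1.1) is a bounded measurable function $\rho$ on $[0,T]\times\mathbb R$ such that

$$
\int_0^T\big\{\langle A(\rho_t),\Delta G_t\rangle+\langle\omega(\rho_t),\partial_tG_t\rangle\big\}\,dt+\langle\omega_0,G_0\rangle=0\tag{2.1}
$$

for all $G$ of class $C^{1,2}$ with compact support in $[0,T)\times\mathbb R$.

*The initial states.* The hypotheses on $m^N$ are the following.

(H1) $b_0=0$ almost surely.

(H2) There is a measurable $\rho_0:\mathbb R\to[-1,1]$ such that $\langle\pi_0^N,G\rangle\to\langle\rho_0,G\rangle$ in probability for all $G\in C_c(\mathbb R)$, and $\int_M^\infty\rho_0\,du>0$ for all $M>0$.

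(H3) If $a_{-1}=0$, then almost surely $\eta_0(x)=0$ for all $x\le0$.

*The hydrodynamic behavior.* The next statement is Theorem 2.1 of [12], with the convergence stated uniformly in time.

THEOREM 2.1. *Assume* (H1)–(H3). *Problem* (1.1) *has a weak solution $\rho$, unique up to null sets, which can be chosen weakly continuous in time. For this choice, every $G\in C_c(\mathbb R)$ and every $\delta>0$,*

$$
\lim_{N\to\infty}\mathbb P^N\Big[\sup_{t\le T}\big|\langle\pi^N_t,G\rangle-\langle\rho_t,G\rangle\big|>\delta\Big]=0,
\qquad
\lim_{N\to\infty}\mathbb P^N\Big[\sup_{t\le T}|b^N_t-B(t)|>\delta\Big]=0 .
$$

*Here $B$ is the free boundary of $\rho$, that is, $\{\rho>0\}=\{u>B(t)\}$ up to a null set. It is absolutely continuous on $[0,T]$, with $B(0)=0$. For almost every $t$, the function $\rho_t$ has a continuous representative which vanishes at $B(t)$ and has one-sided derivatives there, and*

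$$
\dot B(t)=a_{-1}\partial_u\rho(t,B(t)-)-a_1\partial_u\rho(t,B(t)+).\tag{2.2}
$$

The formulation differs from that of [12] in three further respects.

First, [12] also assumes $\int_{-\infty}^{-M}\rho_0\,du<0$ for all $M>0$. We do not need this condition, which (H3) excludes when $a_{-1}=0$.

Second, the last term of (2.1) is written in [12] with $\omega(\rho_0)$. This equals $\omega_0$ a.e. when $\rho_0>0$ a.e. on $(0,\infty)$. Where $\rho_0$ vanishes on $(0,\infty)$, the material is liquid by (H1), and $\omega(\rho_0)$ must be read as $0$. No other reading is possible, since the limit $\rho$ can satisfy (2.1) for only one $\omega_0$.

Third, [12] establishes (2.2) in a weak sense. We recover that form in Remark 5.5.

**3. The enthalpy.** The enthalpy of the site $x$ is

$$
\zeta(x)=\sigma(x)\eta(x)-\mathbf 1\{x\le b\}\in\{-2,-1,0,1\}.
$$

Let $\Phi(r)=a_{-1}\min\{r+1,0\}+a_1\max\{r,0\}$. This function is nondecreasing and $\bar a$-Lipschitz. It satisfies $\Phi\circ\omega=A$ and $\Phi(\zeta(x))=a_{\sigma(x)}\sigma(x)\eta(x)$.

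For $x\neq b$, the dynamics exchanges $\zeta(x)$ and $\zeta(x+1)$ at rate $a_{\sigma(x)}$. The pair $(\zeta(b),\zeta(b+1))$ makes the following transitions at rate one:

$$
(-2,0)\to(-1,-1),\qquad(-1,1)\to(0,0),\qquad(-2,1)\to(-1,0).
$$

Each of them carries one unit from $b+1$ to $b$. Hence, with $\gamma=\max\{\eta(b),\eta(b+1)\}$,

$$
\mathcal G\zeta(x)=j_{x-1}-j_x,\qquad j_x=\Phi(\zeta(x))-\Phi(\zeta(x+1))+\kappa\,\mathbf 1\{x=b\},\tag{3.1}
$$

where $\kappa=a_{-1}\eta(b)+a_1\eta(b+1)-\gamma$. Note that $|\kappa|\le(2\bar a+1)\gamma$.

*Profiles with one boundary.* We give bounded subsets of $L^\infty(\mathbb R)$ the weak-$*$ topology, which is metrizable. Let $\mathcal P$ be the set of pairs $(\rho,B)\in L^\infty(\mathbb R)\times[-\infty,\infty]$ such that, almost everywhere, $|\rho|\le1$, $\rho\le0$ on $(-\infty,B)$ and $\rho\ge0$ on $(B,\infty)$. Let $\mathcal K$ be the set of functions

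$$
h=\rho-\mathbf 1_{(-\infty,B)},\qquad(\rho,B)\in\mathcal P .
$$

LEMMA 3.1. *The set $\mathcal K$ is compact. The maps $h\mapsto\rho$, $h\mapsto B$ and $h\mapsto\Phi(h)$ are well defined and continuous on $\mathcal K$.*

PROOF. Suppose that $\rho_n\to\rho$ in the unit ball of $L^\infty$ and that $B_n\to B$. For $G\in L^1$ we have $G\mathbf 1_{(-\infty,B_n)}\to G\mathbf 1_{(-\infty,B)}$ in $L^1$. Therefore $\mathbf 1_{(-\infty,B_n)}\to\mathbf 1_{(-\infty,B)}$ and $\rho_n\mathbf 1_{(-\infty,B_n)}\to\rho\mathbf 1_{(-\infty,B)}$ weakly-$*$, and likewise to the right of $B$. It follows that $\mathcal P$ is closed, hence compact, and that $h$ and

$$
\Phi(h)=a_{-1}\rho\,\mathbf 1_{(-\infty,B)}+a_1\rho\,\mathbf 1_{(B,\infty)}
$$

depend continuously on $(\rho,B)\in\mathcal P$. The map $(\rho,B)\mapsto h$ is injective, because $h\le-1$ to the left of $B$ and $h\ge0$ to its right. By compactness it is a homeomorphism onto $\mathcal K$. □

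The step function $h^N_t(u)=\zeta_t(\lceil Nu\rceil)$ belongs to $\mathcal K$. It corresponds to the pair $(\rho^N_t,b^N_t)$, where $\rho^N_t(u)=(\sigma_t\eta_t)(\lceil Nu\rceil)$. For $G\in C_c(\mathbb R)$, uniform continuity gives

$$
\langle\pi^N_t,G\rangle-\langle\rho^N_t,G\rangle\to0\quad\text{uniformly in the configuration.}\tag{3.2}
$$

*The enthalpy equation.* A bounded measurable function $h$ on $[0,T]\times\mathbb R$ is a *solution* of $\partial_th=\Delta\Phi(h)$ with datum $g\in L^\infty(\mathbb R)$ if, for each $G\in C_c^\infty(\mathbb R)$ and almost every $t$,

$$
\langle h_t,G\rangle=\langle g,G\rangle+\int_0^t\langle\Phi(h_s),G''\rangle\,ds.\tag{3.3}
$$

Fix a sequence $(G^k)_{k\ge1}$ dense in $C_c^\infty(\mathbb R)$ for the norm $\|G\|_1+\|G''\|_1$. It is enough to check (3.3) along this sequence, so the exceptional set of times can be taken independent of $G$.

LEMMA 3.2. *Let $h,\tilde h$ be solutions with data $g,\tilde g$, and let $W$ be any primitive of $g-\tilde g$. Then*

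$$
\int_0^T\!\!\int\psi\,\{\Phi(h)-\Phi(\tilde h)\}^2\,du\,dt\le\bar a\,e^{\bar aT}\int\psi\,W^2\,du .
$$

*In particular, two solutions with the same datum agree almost everywhere.*

PROOF. Let $w=h-\tilde h$ and $z=\Phi(h)-\Phi(\tilde h)$, so that $wz\ge z^2/\bar a$. Denote by a superscript $\varepsilon$ the convolution in $u$ with $\varepsilon^{-1}J(\cdot/\varepsilon)$, and set

$$
V_t=W^\varepsilon+\int_0^t\partial_uz^\varepsilon_s\,ds,\qquad E(t)=\int\psi\,V_t^2\,du .
$$

The function $V_t$ grows at most linearly in $u$, and $E$ is Lipschitz. By (3.3), $\partial_uV_t=w^\varepsilon_t$ for almost every $t$. Integrating by parts and using $|\psi'|\le\psi$, we get, for almost every $t$,

$$
E'=-2\int\psi\,w^\varepsilon z^\varepsilon\,du-2\int\psi'\,Vz^\varepsilon\,du
\le\bar aE-\int\psi\,\big\{2w^\varepsilon z^\varepsilon-(z^\varepsilon)^2/\bar a\big\}\,du .
$$

Multiply by $e^{-\bar at}$ and integrate. Since $E(T)\ge0$,

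$$
\int_0^Te^{-\bar at}\int\psi\,\big\{2w^\varepsilon z^\varepsilon-(z^\varepsilon)^2/\bar a\big\}\,du\,dt\le\int\psi\,(W^\varepsilon)^2\,du .
$$

Let $\varepsilon\downarrow0$ by dominated convergence. The inequality of the lemma follows because $2wz-z^2/\bar a\ge z^2/\bar a$.

If $g=\tilde g$, take $W=0$. Then $z=0$ a.e., and $w=0$ a.e. by (3.3). □

We identify a continuous path $h:[0,T]\to\mathcal K$ with its jointly measurable version $\limsup_n n\langle h_t,\mathbf 1_{[u,u+1/n]}\rangle$.

THEOREM 3.3. *Assume* (H1) *and* (H2). *Then $h^N$ converges in probability, uniformly on $[0,T]$, to a deterministic continuous path $h:[0,T]\to\mathcal K$. This path satisfies* (3.3) *with $g=\omega_0$ for every $t\in[0,T]$.*

**4. Proof of Theorems 2.1 and 3.3.** We begin by deducing Theorem 2.1 from Theorem 3.3. Let $(\rho_t,B(t))$ be the pair that corresponds to $h_t$. The maps of Lemma 3.1 are uniformly continuous, since $\mathcal K$ is compact. Hence $t\mapsto(\rho_t,B(t))$ is continuous, and

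$$
(\rho^N_t,b^N_t)\to(\rho_t,B(t))\quad\text{in }\mathcal P,\text{ uniformly on }[0,T],\text{ in probability.}\tag{4.1}
$$

By (H1), (H2) and (3.2), the limit starts from $(\rho_0,0)$. Its remaining properties are collected in the next proposition, which is proved in Section 5.

PROPOSITION 4.1. *Assume* (H1)–(H3). *The function $B$ is finite and absolutely continuous on $[0,T]$, and $\rho>0$ a.e. on $\{u>B(t)\}$. The last assertion of Theorem 2.1, including* (2.2), *holds.*

PROOF OF THEOREM 2.1. Since $B$ is bounded, the two limits follow from (4.1) and (3.2). It remains to show that $\rho$ is the unique weak solution.

By Proposition 4.1, $h=\omega(\rho)$ almost everywhere, and so $\Phi(h)=A(\rho)$. Let $G$ be smooth with compact support in $[0,T)\times\mathbb R$. Apply (3.3) at time $t$ to the function $\partial_tG_t$ and integrate over $t$. Fubini's theorem gives (2.1), which extends to test functions of class $C^{1,2}$ by approximation.

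Let $\tilde\rho$ be another weak solution. Test functions of the form $\varphi(t)G(u)$ in (2.1) show that $\omega(\tilde\rho)$ satisfies (3.3) with datum $\omega_0$ for almost every $t$. By Lemma 3.2, $\omega(\tilde\rho)=\omega(\rho)$ a.e. Since $\omega$ is injective, $\tilde\rho=\rho$ a.e. □

Theorem 3.3 requires two lemmas. The first says that the sites next to the boundary are almost always empty.

LEMMA 4.2. *For $N\ge4(1+\bar a)$ and any initial law,*

$$
\mathbb E^N\Big[\int_0^T\psi(b^N_s)\,\gamma_s\,ds\Big]\le\frac{6+12\bar aT}{N}.
$$

PROOF. Let $\psi_x=\psi(x/N)$ and $S=N^{-1}\sum_x\psi_x\eta(x)$, so that $0\le S\le3$. The weights are summable, so Dynkin's formula applies to $S$ term by term. A summation by parts in each phase gives

$$
\begin{aligned}
N\,\mathcal GS={}&\sum_xa_{\sigma(x)}\eta(x)(\psi_{x+1}+\psi_{x-1}-2\psi_x)\\
&-\eta(b)\big[\psi_b+a_{-1}(\psi_{b+1}-\psi_b)\big]-\eta(b+1)\big[\psi_{b+1}+a_1(\psi_b-\psi_{b+1})\big].
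\end{aligned}
$$

We have $\psi_{x+1}+\psi_{x-1}-2\psi_x\le2\psi_x/N^2$ and $|\psi_{x+1}-\psi_x|\le2\psi_x/N$. By the second bound, both square brackets are at least $\psi_b/2$. Therefore

$$
N^2\mathcal GS\le6\bar a-\tfrac N2\,\psi_b\,\gamma .
$$

The lemma follows because $\mathbb E^N\int_0^TN^2\mathcal GS\,ds=\mathbb E^N[S_T-S_0]\ge-3$. □

For a path $h$ in $D([0,T],\mathcal K)$ and $G\in C^\infty_c(\mathbb R)$, let

$$
R_G(h)=\sup_{t\le T}\Big|\langle h_t-\omega_0,G\rangle-\int_0^t\langle\Phi(h_s),G''\rangle\,ds\Big| .
$$

LEMMA 4.3. *For every $G\in C_c^\infty(\mathbb R)$, $R_G(h^N)\to0$ in probability.*

PROOF. Write $\langle h^N,G\rangle=\sum_xc_x\zeta(x)$, where $c_x=\int_{(x-1)/N}^{x/N}G\,du$. Since $G'$ is bounded with compact support, $|c_{x+1}-c_x|\le CN^{-2}\psi(x/N)$. By (3.1) and Taylor's formula,

$$
\begin{aligned}
N^2\mathcal G\langle h^N,G\rangle&=N^2\sum_x\Phi(\zeta(x))(c_{x+1}+c_{x-1}-2c_x)+N^2(c_{b+1}-c_b)\kappa\\
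&=\langle\Phi(h^N),G''\rangle+O\big(N^{-1}+\psi(b/N)\gamma\big).
\end{aligned}
$$

By Lemma 4.2, the absolute value of the error, integrated over $[0,T]$, has expectation at most $C/N$.

A transition across the bond $(x,x+1)$ changes $\langle h^N,G\rangle$ by at most $|c_{x+1}-c_x|$. The martingale

$$
\langle h^N_t-h^N_0,G\rangle-\int_0^tN^2\mathcal G\langle h^N_s,G\rangle\,ds
$$

therefore has variance at most $TN^2(1+\bar a)\sum_x(c_{x+1}-c_x)^2\le C/N$. By Doob's inequality it tends to zero in probability, uniformly on $[0,T]$. Finally, $\langle h^N_0-\omega_0,G\rangle\to0$ in probability by (H1), (H2) and (3.2). □

PROOF OF THEOREM 3.3. The topology of $\mathcal K$ is induced by the metric $d(h,\tilde h)=\sum_k2^{-k}\min\{1,|\langle h-\tilde h,G^k\rangle|\}$. Since

$$
|\langle h^N_t-h^N_s,G\rangle|\le\bar a\,\|G''\|_1\,|t-s|+2R_G(h^N),
$$

Lemma 4.3 gives, for every $\delta>0$,

$$
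\lim_{\varepsilon\to0}\limsup_{N\to\infty}\mathbb P^N\Big[\sup_{|t-s|\le\varepsilon}d(h^N_t,h^N_s)>\delta\Big]=0 .
$$

For processes with values in a compact metric space, this condition implies that the laws are tight in the Skorokhod space and that every limit point is carried by continuous paths ([7], Chapter 3, Corollary 7.4 and Theorem 10.2).

By Lemma 3.1, the functional $R_G$ is continuous at every continuous path. By Lemma 4.3, every limit point is thus carried by paths with $R_{G^k}(h)=0$ for all $k$. These paths satisfy (3.3) with $g=\omega_0$ for all $t$, and by Lemma 3.2 there is at most one such continuous path. Hence $h^N$ converges in law to this path. As the limit is deterministic and continuous, the convergence holds in probability and uniformly in time. □

**5. The free boundary.** In this section we prove Proposition 4.1, which is the conjunction of Lemmas 5.1, 5.2 and 5.4.

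LEMMA 5.1. *The function $B$ is finite, continuous and of bounded variation on $[0,T]$.*

PROOF. Let $(c,c+\ell)$ be a bounded interval lying between $0$ and $B(t)$. On it, $h_t-\omega_0$ has constant sign and modulus at least one. Taking $G(u)=J((u-c)/\ell)$ in (3.3), we get $\ell\le\bar at\|J''\|_1/\ell$. Thus $B(t)^2\le Ct$, and the continuous path $B$ is finite.

Let $\Psi$ be a primitive of $\psi$. The process $\Psi(b^N_t)$ jumps at rate at most $N^2\gamma_t$, by at most $3\psi(b^N_t)/N$. By Lemma 4.2, its expected total variation is at most $C$ for large $N$. Letting $N\to\infty$ for each fixed partition of $[0,T]$, we see that $\Psi(B)$ has total variation at most $C$. Since $\Psi'$ is bounded away from zero on the range of $B$, the function $B$ has bounded variation as well. □

Consider the open sets $U_\pm=\{(t,u):0<t<T,\ \pm(u-B(t))>0\}$, and fix $M>\max|B|$.

LEMMA 5.2. *We have $\rho>0$ almost everywhere on $U_+$.*

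PROOF. On $U_+$ we have $h=\rho\ge0$ and $\Phi(h)=a_1\rho$. So $\rho$ solves the heat equation there in the sense of distributions, and it has a smooth version. We use the strong maximum principle ([8], Section 2.3.3): a nonnegative solution in a rectangle $(t_1,t_0]\times(c,c')$ which vanishes at a point $(t_0,u_0)$ of the rectangle vanishes throughout it.

Suppose that the smooth version vanishes at $(t_0,u_0)\in U_+$. Rectangles that are thin in time show that $\rho(t_0,u)=0$ for all $u\ge u_0$. The rectangles $(0,t_0]\times(M,c')$ then show that $\rho=0$ on $(0,t_0]\times(M,\infty)$. By weak continuity in time, $\rho_0=0$ a.e. on $(M,\infty)$, which contradicts (H2). □

Let $v=\Phi(h)=A(\rho)$. We obtain the regularity needed for (2.2) by comparing $h$ with its own translates.

LEMMA 5.3. *The distributions $\partial_uv$ and $\partial_t\rho$ belong to $L^2_{\rm loc}((0,T)\times\mathbb R)$.*

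PROOF. For $\delta>0$, apply Lemma 3.2 to $h(t,u+\delta)$ and $h(t,u)$, with $W(u)=\int_u^{u+\delta}\omega_0(y)\,dy$. Since $|W|\le2\delta$, the difference quotients of $v$ in $u$ are bounded in $L^2(\psi\,du\,dt)$. Hence $\partial_uv$ belongs to this space.

Let $s\in(0,T)$ be a Lebesgue point of the integrable function $I(t)=\int\psi\,(\partial_uv_t)^2\,du$. By (3.3), the function $W=\int_s^{s+\delta}\partial_uv_t\,dt$ is a primitive of $h_{s+\delta}-h_s$. By the Schwarz inequality,

$$
\int\psi\,W^2\,du\le\delta\int_s^{s+\delta}I(t)\,dt=O(\delta^2).
$$

Lemma 3.2, applied to $h_{s+\delta+t}$ and $h_{s+t}$ on the time interval $[0,T-s-\delta]$, now gives

$$
\int_s^{T-\delta}\!\!\int\psi\,(v_{t+\delta}-v_t)^2\,du\,dt=O(\delta^2).
$$

The same bound holds for $\rho$, because $\rho$ is a Lipschitz function of $v$. This is clear if $a_{-1}>0$. If $a_{-1}=0$, the solid is initially empty by (H3), and no transition puts a particle in it. In that case $\rho\ge0$ and $\rho=v/a_1$.

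Thus $\partial_t\rho$ is locally square integrable on $(s,T)\times\mathbb R$, and $s$ can be taken arbitrarily small. □

LEMMA 5.4. *The function $B$ is absolutely continuous on $[0,T]$. For almost every $t$, $\rho_t$ has a continuous representative which vanishes at $B(t)$, is $C^1$ up to $B(t)$ from each side, and satisfies* (2.2).

PROOF. By Lemma 5.3, the functions

$$
F(t,u)=\int_0^u\partial_t\rho(t,y)\,dy,\qquad q=\partial_uv-F
$$

are locally integrable on $(0,T)\times\mathbb R$. Since $h=\rho-\mathbf 1_{U_-}$, the equation $\partial_th=\Delta v$ reads

$$
\partial_uq=-\partial_t\mathbf 1_{U_-}\tag{5.1}
$$

in the sense of distributions. The right-hand side vanishes on the open sets $U_\pm$, whose sections at fixed time are half-lines. Hence $q=q_\pm(t)$ a.e. on $U_\pm$, for some locally integrable functions $q_\pm$.

Test (5.1) against $\varphi(t)G(u)$, where $\varphi\in C_c^\infty(0,T)$, $G\in C_c^\infty(\mathbb R)$ and $G=1$ on $[-M,M]$. This gives

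$$
\int_0^T\varphi\,(q_+-q_-)\,dt=\int_0^T\varphi'(t)\int_{-\infty}^{B(t)}G\,du\,dt=\int_0^T\varphi'B\,dt .
$$

So $B$ is locally absolutely continuous on $(0,T)$, with $\dot B=q_--q_+$. Being continuous and of bounded variation on $[0,T]$, it is absolutely continuous on $[0,T]$.

For almost every $t$, the function $F_t$ is continuous, and $v_t$ has a locally absolutely continuous representative whose derivative is $q_\pm(t)+F_t(u)$ for $\pm(u-B(t))>0$. This representative is $C^1$ up to $B(t)$ from each side, and

$$
\partial_uv(t,B(t)-)-\partial_uv(t,B(t)+)=q_-(t)-q_+(t)=\dot B(t).
$$

It vanishes at $B(t)$, being nonpositive on the left and nonnegative on the right. To conclude, recall that $v=a_{\pm1}\rho$ on $U_\pm$, and that $\rho=0$ on $U_-$ if $a_{-1}=0$. □

REMARK 5.5. The weak form of (2.2) used in [12] follows at once. Let $\lambda(t,u)=\rho(t,u+B(t))$, and let $G$ be a test function as in (2.1). Approximating $\dot B$ in $L^1(0,T)$ by continuous functions, we may insert $G(t,u-B(t))$ in (2.1). Since $\omega(\lambda_t)=\lambda_t-\mathbf 1_{(-\infty,0)}$ almost everywhere, we obtain

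$$
\int_0^T\big\{\langle A(\lambda_t),\Delta G_t\rangle+\langle\lambda_t,\partial_tG_t\rangle\big\}\,dt-\int_0^T\big\{\langle\lambda_t,\partial_uG_t\rangle-G(t,0)\big\}\,dB(t)+\langle\rho_0,G_0\rangle=0 .
$$

This is equation (3.2) of [12]. If $a_{-1}>0$ and $\int_{-\infty}^{-M}\rho_0\,du<0$ for all $M>0$, as is assumed there, the proof of Lemma 5.2 also gives $\lambda<0$ a.e. on $\{u<0\}$.
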